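\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bY}{\bar{Y}}
\newcommand{\tY}{\tilde{Y}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
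\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\title[Enriques quotients of non-normal canonical coverings]
{Enriques quotients of non-normal canonical coverings in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bY$ be the canonical covering of a classical or supersingular Enriques surface in characteristic $2$.
Matsumoto described the vector fields and the Enriques quotients of $\bY$ when $\bY$ is normal.
We remove this hypothesis.
For every non-normal $\bY$ we determine the tangent sheaf and the restricted Lie algebra of vector fields,
and we give equations for all Enriques quotients.
We also list all classical and supersingular Enriques surfaces that are determined by their canonical coverings.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a classical or supersingular Enriques surface over an algebraically closed field $k$ of characteristic $p = 2$.
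Its canonical covering $\pi \colon \bY \to X$ is a torsor under $G = \mu_2$ or $G = \alpha_2$ respectively.
The surface $\bY$ is singular, and its singular locus may contain curves.

By an \emph{Enriques quotient} of $\bY$ we mean a morphism $\bY \to X'$ that is the canonical covering of a smooth Enriques surface.
Two of them are identified if they differ by an isomorphism of the targets.
Each one is the quotient by an element $\xi$ of the restricted Lie algebra
\[ \fg := H^0(\bY, T_{\bY}) \]
that is fixed-point-free and \emph{$p$-closed}, i.e.\ $\xi^2 \in k \xi$.
We consider three problems, with no assumption on the singularities of $\bY$:
to compute $\fg$, to find all Enriques quotients, and to decide when they are all isomorphic.

\subsection{Previous research}

Building on work of Ekedahl--Hyland--Shepherd-Barron \cite{EHS} and Schr\"oer \cite{Sch},
Matsumoto settled the first two problems in the normal case.

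\begin{thm}[Matsumoto {\cite[Section 1]{Mat}}] \label{thm:Mat}
Suppose $\bY$ is normal.
Then $T_{\bY}$ is free, every element of the $2$-dimensional algebra $\fg$ is $p$-closed,
and the Enriques quotients form a nonempty open subset of $\bP(\fg)$.
One of the following holds.
\begin{enumerate}
\item $\Sing(\bY) = 12 A_1$. One quotient is supersingular and the others are classical.
\item $\Sing(\bY)$ is $8A_1 + D_4^0$, $6A_1 + D_6^0$, or $5A_1 + E_7^0$. All quotients are classical.
\item $\Sing(\bY)$ is $3D_4^0$, $D_4^0 + D_8^0$, $D_4^0 + E_8^0$, $D_{12}^0$, or $E_{12}$. All quotients are supersingular.
\end{enumerate}
\end{thm}

Here $E_{12}$ is the singularity $z^2 + x^3 + y^7 = 0$.
In that case $\bY$ is rational, and the exceptional divisor of its minimal resolution is a cuspidal curve of arithmetic genus $1$ and self-intersection $-1$.
In the other cases the minimal resolution is a K3 surface.

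In general, let $\tY$ be the normalization of $\bY$ and $\nu \colon \tY \to X$ the induced morphism.
The conductor is $\nu^* \cO_X(-A)$ for an effective divisor $A$ on $X$, the \emph{conductrix}.
The surface $X$ is called \emph{exceptional} if $H^1(\cO_{2A}) \neq 0$.
A \emph{half-fiber} is an effective divisor $F$ such that $2F$ is a multiple fiber of a genus one fibration.

\begin{thm}[Ekedahl--Shepherd-Barron {\cite[Sections 1--2]{ES}}] \label{thm:ES}
Suppose $\bY$ is not normal.
\begin{enumerate}
\item We have $A^2 = -2$, $h^0(\cO_X(2A)) = 1$, and $h^0(T_X) \leq 1$.
The surface $\tY$ is rational, and $\Sing(\tY)$ is $4A_1$ or $D_4^0$.
\item $X$ is exceptional if and only if $2A \geq F$ for some half-fiber $F$.
Then $\Supp A$ is a tree of $(-2)$-curves of type $T_{3,3,3}$, $T_{2,4,5}$, or $T_{2,3,7}$.
For $T_{3,3,3} = \tilde{E}_6$, the central curve has multiplicity $2$ in $A$ and the other six have multiplicity $1$.
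\item Each of the three types occurs for classical and for supersingular surfaces.
\end{enumerate}
\end{thm}

We also use the normal forms of Katsura--Sch\"utt. Put
\begin{gather*}
\Phi(x,y) = y^2 + a_1 y + t x^4 + a_0 t x^2 + a_2 x, \\
a_1 = a_{10} + a_{11} t, \qquad a_2 = a_{20} + a_{21} t + a_{22} t^2,
\end{gather*}
where $a_0, a_{ij} \in k$ and $(a_1, a_2) \neq (0,0)$.
For $b_1, b_2 \in k$ consider the equations
\begin{align}
\Phi(x,y) &= b_1 t^{-1} + b_2 t^3, && b_1 b_2 \neq 0, \tag{C} \label{eq:C} \\
\Phi(x,y) &= b_1 t^7 + b_2 t^3, && b_1 \neq 0. \tag{S} \label{eq:S}
\end{align}
The surface \emph{defined} by such an equation means its minimal smooth projective model.

\begin{thm}[Katsura--Sch\"utt {\cite[Theorems 1.1--1.2 and their proofs]{KS}}] \label{thm:KS}
The classical (resp.\ supersingular) Enriques surfaces with a quasi-elliptic fibration
are the surfaces defined by \eqref{eq:C} (resp.\ \eqref{eq:S}).
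The function $t$ gives such a fibration, with multiple fibers at $t = 0, \infty$ (resp.\ $t = \infty$).
Its reducible fibers lie over the zeros of
$\Delta = t a_1^6 + a_0^2 t^2 a_1^4 + a_2^4$,
viewed as a form of degree $8$.
\end{thm}

(In \cite{KS} the equation reads $y^2 + g^2 a_1 y = t x^4 + t g^2 a_0 x^2 + g^3 a_2 x + t^3 c^4$,
with forms $g$ and $c$ of degrees $2$ and $1$.
We have taken $g = t$ or $g = 1$, replaced $(x,y)$ with $(gx, g^2 y)$, and divided by $g^4$.)

\subsection{Our results}

Let $\fa$ and $\ft$ be the restricted Lie algebras of $\alpha_2$ and $\mu_2$.
Let $\fb$ be the one with basis $e_1, e_2$ and relations $[e_1,e_2] = e_2$, $e_1^2 = e_1$, $e_2^2 = 0$.
Let $\fn$ be the algebra of strictly upper triangular $3 \times 3$ matrices.
Our main theorem covers all the cases left out of Theorem \ref{thm:Mat}.

\begin{thm} \label{thm:main}
Suppose $\bY$ is not normal.
\begin{enumerate}
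\item \label{main:T} We have $T_{\bY} \cong \cO_{\bY} \oplus \pi^* \cO_X(2A)$.
\item \label{main:type} If $\Sing(\tY) = 4A_1$, then every Enriques quotient of $\bY$ is classical.
If $\Sing(\tY) = D_4^0$, then every one is supersingular.
\item \label{main:g} The restricted Lie algebra $\fg$ is as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
$X$ & not exceptional & $T_{3,3,3}$ & $T_{2,4,5}$ or $T_{2,3,7}$ \\
\midrule
classical & $\fb$ & $\fb \times \ft$ & $\fb \times \fa$ \\
supersingular & $\fa \times \fa$ & $\fb \times \fa$ & $\fn$ \\
\bottomrule
\end{tabular}
\end{center}
All elements of $\fg$ are $p$-closed if and only if $X$ is not exceptional.
\item \label{main:h} The fixed-point-free $p$-closed elements of $\fg$ span a $2$-dimensional restricted subalgebra $\fh$,
all of whose elements are $p$-closed.
The quotient by any fixed-point-free element of $\fh$ is an Enriques quotient.
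This identifies the set of Enriques quotients with the complement of $r$ points in $\bP(\fh) \cong \bP^1$,
where $1 \leq r \leq 5$ in the classical case and $1 \leq r \leq 2$ in the supersingular case.
\end{enumerate}
Every entry of the table and every value of $r$ occurs.
\end{thm}

Thus the assertions of Theorem \ref{thm:Mat} on $\fg$ fail exactly for the exceptional surfaces.
The additional vector field never produces an additional Enriques quotient.
Combining the two theorems, we obtain the following.

\begin{cor} \label{cor:all}
For every $\bY$, normal or not, the Enriques quotients form a nonempty open subset $U$ of a projective line.
Classical and supersingular surfaces both appear among them if and only if $\Sing(\bY) = 12A_1$.
\end{cor}

In the non-normal case the family can be written down.

\begin{thm} \label{thm:equations}
Suppose $\bY$ is not normal. Then $X$ is defined by an equation \eqref{eq:C} or \eqref{eq:S}.
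For any such equation and $\lambda \in k$, put
\[
b_1(\lambda) = b_1 + a_{20}^2 \lambda^2 + a_{10}^4 \lambda^4, \qquad
b_2(\lambda) = b_2 + a_{22}^2 \lambda^2 + a_{11}^4 \lambda^4
\]
in case \eqref{eq:C}, and
\begin{align*}
b_1(\lambda) &= b_1 + a_{11}^4 \lambda^4, \\
b_2(\lambda) &= b_2 + a_{22}^{3/2} \lambda^{1/2} + (a_0 a_{22} + a_0^{1/2} a_{11}^2) \lambda + a_{21}^2 \lambda^2 + a_{10}^4 \lambda^4
\end{align*}
in case \eqref{eq:S}.
Then $U$ is the set of $\lambda \in k$ with $b_1(\lambda) b_2(\lambda) \neq 0$, resp.\ $b_1(\lambda) \neq 0$.
The quotient corresponding to $\lambda$ is defined by the same equation with $b_i(\lambda)$ in place of $b_i$.
\end{thm}

Finally we answer the third problem.

\begin{thm} \label{thm:determined}
For every $\bY$, normal or not, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item Every Enriques surface whose canonical covering is isomorphic to $\bY$ is isomorphic to $X$.
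\item Infinitely many Enriques quotients of $\bY$ are isomorphic to $X$.
\item The automorphism scheme of $\bY$ has positive dimension.
\item $X$ is defined by one of the equations
\begin{align}
y^2 + t x^4 + a_0 t x^2 + t x &= b_1 t^{-1} + b_2 t^3 \quad (b_1 b_2 \neq 0), \label{eq:I} \\
y^2 + t x^4 + a_0 t x^2 + x &= b_1 t^7 + b_2 t^3 \quad (b_1 \neq 0), \label{eq:II} \\
y^2 + t y + t x^4 &= t^7. \label{eq:III}
\end{align}
\end{enumerate}
For these three equations, $\Aut^0(\bY)_{\mathrm{red}}$ is $\Ga$, $\Ga$, and $\Gm$ respectively.
\end{thm}

So in all other cases $\bY$ covers infinitely many pairwise non-isomorphic Enriques surfaces, each in finitely many ways.
The surfaces in (d) have finite automorphism groups (Remark \ref{rem:KKM}).
The implication (b) $\Rightarrow$ (c) uses the cone theorem of Brandhorst--Martin--Schnieders \cite{BMS},
which is not used elsewhere.

\medskip

Section \ref{sec:prelim} collects facts on canonical coverings and genus one fibrations.
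In Section \ref{sec:derivations} we construct a derivation $N$ of $\bY$ that has square zero and vanishes along $\pi^*(2A)$.
It splits the tangent sheaf, and it spans $\fh$ together with the derivation defining $X$.
Theorems \ref{thm:main}, \ref{thm:equations}, and \ref{thm:determined} are proved in
Sections \ref{sec:proof}, \ref{sec:equations}, and \ref{sec:isom}.
Section \ref{sec:examples} gives examples, including those needed for the last sentence of Theorem \ref{thm:main}.

\section{Preliminaries} \label{sec:prelim}

We refer to \cite{BM} and \cite{CDL} for the basic theory of Enriques surfaces.

\subsection{Canonical coverings} \label{subsec:local}

The surface $\bY$ is integral and Gorenstein, with $\omega_{\bY} \cong \cO_{\bY}$ and $H^1(\cO_{\bY}) = 0$.
There is an exact sequence
\begin{equation} \label{eq:push}
0 \to \cO_X \to \pi_* \cO_{\bY} \to \omega_X \to 0,
\end{equation}
which is non-split if $X$ is supersingular.
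Let $D$ be the derivation giving the $G$-action.
Then $D^2 = \epsilon D$, where $\epsilon = 1$ if $X$ is classical and $\epsilon = 0$ if $X$ is supersingular.

Let $x_1, x_2$ be local \'etale coordinates on $X$. Locally $\cO_{\bY} = \cO_X[z]/(z^2 - f)$.
We choose $z$, a global $1$-form $\eta$ on $X$, and a global generator $\omega$ of $\pi^* \omega_X$ as follows.
\begin{itemize}
\item If $X$ is classical, fix a generator of $\omega_X^{\otimes 2}$ and write it as $f \, (dx_1 \wedge dx_2)^{\otimes 2}$.
Then $D = z \partial_z$, $\eta = df/f$, and $\omega = z \, dx_1 \wedge dx_2$.
\item If $X$ is supersingular, the local functions $z$ differ by sections of $\cO_X$.
Then $D = \partial_z$, $\eta = df$, and $\omega$ is a generator of $\omega_X$.
\end{itemize}

The morphism $\nu$ is flat of degree $2$.
So locally $\cO_{\tY} = \cO_X[\zeta]/(\zeta^2 - \varphi)$ and $z = z_0 + a \zeta$,
where $z_0 \in \cO_X$ and $a$ is an equation of $A$.
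We have $df = a^2 d\varphi$ and $K_{\tY} \sim -\nu^* A$.
Denote partial derivatives of $\varphi$ by subscripts and put
\[ \delta = \varphi_2 \, \partial/\partial x_1 + \varphi_1 \, \partial/\partial x_2. \]
Then $\delta^2 = \varphi_{12} \delta$ and $\delta(f) = \delta(\varphi_{12}) = 0$.
The kernel of $\delta$ on $k(X)$ is $k(X)^2(\varphi) = k(\bY)^2$,
so its kernel on $\cO_X$ consists of the squares of sections of $\cO_{\tY}$.

The zeros of $\delta$ are the images of the singular points of $\tY$.
Such a point is of type $A_1$ if and only if $\varphi_{12} \neq 0$ there,
and then $\varphi_1, \varphi_2$ generate the maximal ideal.
The fields $\delta$ generate the invertible subsheaf $\cF = \ker \eta \subset T_X$, and $\cF \cong \omega_X(2A)$.

Define a derivation $v \colon \cO_X \to \cO_{\bY}$ by
\begin{equation} \label{eq:v}
v(h) \, \omega = dh \wedge \eta.
\end{equation}
Locally $v$ is a unit multiple of $a^2 \delta$.

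\subsection{Genus one fibrations}

A genus one fibration on $X$ has two multiple fibers if $X$ is classical, and one if $X$ is supersingular.
The next lemma is a form of the factorization through Frobenius in \cite[Section 2]{ES}.

\begin{lem} \label{lem:u}
Let $F$ be a half-fiber.
Then $H^0(\bY, \pi^* \cO_X(F)) = k \oplus k u$, where $t = u^2$ is a coordinate on the base of the fibration with polar divisor $2F$.
One can choose $u$ with the following properties.
\begin{itemize}
\item If $X$ is classical, then $D(u) = u$, $\eta = dt/t$, and the other multiple fiber is at $t = 0$.
\item If $X$ is supersingular, then $D(u) = 1$ and $\eta = dt$.
\end{itemize}
The fibration is quasi-elliptic if and only if $A \cdot F > 0$.
\end{lem}

\begin{proof}
Put $L = \pi^* \cO_X(F)$. By \eqref{eq:push} we have $\chi(L) = 2$, and $h^2(L) = h^0(L^{-1}) = 0$.
Squaring maps $H^0(L)$ injectively to the $2$-dimensional space $H^0(\cO_X(2F))$.
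This proves the first assertion.

The kernel of $D$ on $H^0(L)$ is $H^0(\cO_X(F)) = k$.
So we can arrange $D(u) = u$, resp.\ $D(u) = 1$.
Then $u/z$, resp.\ $u + z$, lies in $k(X)$. This gives the formulas for $\eta$,
and in the classical case it shows that the divisor of $t$ is even.
Finally, the general fiber is singular if and only if $dt$ vanishes along a horizontal curve,
that is, if and only if $A$ has a horizontal component.
\end{proof}

\begin{lem} \label{lem:qe}
If $A \neq 0$, then $A \cdot F > 0$ for some half-fiber $F$.
\end{lem}

\begin{proof}
A Weil divisor $C$ on $\tY$ satisfies $2C = \nu^* \nu_* C$.
Hence $C^2 = (\nu_* C)^2/2$ is an integer.
Contract $(-1)$-curves lying in the smooth locus until none is left, and call the result $Z$.
It has the same singularities as $\tY$, and its Weil divisors still have integral self-intersection.
Since $Z$ is rational with only rational double points, $K_Z$ is not nef.
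Consider the contraction of a $K_Z$-negative extremal ray \cite{Tan}.

Suppose it is birational, with exceptional curve $C$.
The strict transform of $C$ on the minimal resolution is a $(-1)$-curve.
Since $C$ meets $\Sing(Z)$, we get $-1 < C^2 < 0$, which is impossible.

Suppose $Z$ has Picard number $1$.
Its minimal resolution then has Picard number $5$ and $K^2 = 5$.
The class $K$ and the four exceptional curves span a sublattice of finite index in a unimodular lattice.
Its discriminant is $5 \cdot 16$ or $5 \cdot 4$, which is not a square. This is again impossible.

So $Z$ is fibered over a curve. Let $C$ be the pullback of a fiber to $\tY$.
Then $C$ is nef, $C^2 = 0$, and $\nu^* A \cdot C = -K_{\tY} \cdot C > 0$.
The divisor $\nu_* C$ is nef and isotropic, hence numerically a positive multiple of a half-fiber $F$, and $A \cdot F > 0$.
\end{proof}

\section{Derivations on non-normal coverings} \label{sec:derivations}

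In this section and the next we assume $A \neq 0$.

\subsection{The tangent sheaf}

To give a local derivation of $\cO_{\bY}$ is to give a derivation $\cO_X \to \cO_{\bY}$ killing $f$, and an arbitrary value on $z$.
Since $\pi$ is flat, we get an exact sequence
\begin{equation} \label{eq:T}
0 \to \cO_{\bY} D \to T_{\bY} \to \pi^* \cF \to 0.
\end{equation}
In the normal case this is the sequence used in \cite[Corollary 3.7]{EHS}, where it splits because $H^1(\cO_{\bY}) = 0$.
Here its class lies in $H^1(\pi^* \cO_X(-2A))$, which is nonzero as the Euler characteristic is $-6$.
We construct a splitting directly.

\begin{prop} \label{prop:N}
There is an extension $N \in \fg$ of $v$ such that
\[ N^2 = 0, \qquad [D,N] = \epsilon N, \]
and such that $D$ and $a^{-2} N$ form a local basis of $T_{\bY}$ everywhere.
In particular $T_{\bY} \cong \cO_{\bY} \oplus \pi^* \cO_X(2A)$, and
\begin{equation} \label{eq:g}
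\fg = k D \oplus V N, \qquad V := H^0(\bY, \pi^* \cO_X(2A)) \subset k(\bY).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:T}, the assertion on the basis holds as soon as $N(z) \in a^2 \cO_{\bY}$.

Suppose $X$ is classical. Then $v = (a/f)^2 z \delta$. Extend $\delta$ by $\delta(z) = 0$ and put locally
\[ N = (a/f)^2 N_1, \qquad N_1 = z \delta + f \varphi_{12} \partial_z. \]
For $h \in \cO_X$ we have $N_1^2(h) = f \varphi_{12} \delta(h) + z^2 \delta^2(h) = 0$.
Also $N_1^2(z) = z \delta(f \varphi_{12}) = 0$.
Thus $N^2 = 0$, and the formula gives $[D,N] = N$.
Any other local extension of $v$ is $N + cD$ with $c \in \cO_{\bY}$,
and $(N + cD)^2(h) = c D(v(h)) = c \, v(h)$ for $h \in \cO_X$.
So $N$ is the only extension with square zero, and the local definitions glue.

Suppose $X$ is supersingular.
Then $v$ is a vector field on $X$, locally $v = a^2 g \delta$ with $g \in \cO_X^*$. We have
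\[ v^2 = a^2 \bigl( \delta(g) + g \varphi_{12} \bigr) v. \]
The coefficient is a global regular function that vanishes on $A$. Hence
\begin{equation} \label{eq:additive}
v^2 = 0, \qquad g \varphi_{12} = \delta(g).
\end{equation}
(The equality $v^2 = 0$ is also contained in \cite{EHS}.)
Since $H^1(\cO_{\bY}) = 0$, the section $v$ of $\pi^* \cF$ lifts to some $N \in \fg$.
Write $N(z) = h_0 + h_1 z$ with $h_0, h_1 \in \cO_X$.
Both $[D,N] = h_1 D$ and $N^2$ kill $\cO_X$, so they are constant multiples of $D$.
Thus $h_1$ and
\[ N^2(z) = v(h_0) + h_1 h_0 + h_1^2 z \]
are constants. It follows that $h_1 = 0$. The constant $v(h_0)$ vanishes on $A$, so it is zero.
We have shown that every lift satisfies $[D,N] = N^2 = 0$ and $\delta(h_0) = 0$.

It remains to choose the lift.
For the local generators $z_i$ we can now write $N(z_i) = s_i^2$ with $s_i \in \cO_{\tY}$.
We have $(s_i + s_j)^2 = v(z_i + z_j) \in a^2 \cO_X$, so $s_i + s_j \in a \cO_{\tY}$ by normality.
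Hence the $s_i$ define a global section of $\cO_{\nu^* A}$.
As $\tY$ is rational with rational singularities,
\[ H^1(\tY, \cO(-\nu^* A)) = H^1(\omega_{\tY}) = H^1(\cO_{\tY})^\vee = 0. \]
So this section is a constant $c$.
Then $N + c^2 D$ sends $z_i$ to $(s_i + c)^2 \in a^2 \cO_X$, and is the required lift.
\end{proof}

\subsection{Behavior along half-fibers}

\begin{lem} \label{lem:Nu}
Let $F$ and $u$ be as in Lemma \ref{lem:u}.
\begin{enumerate}
\item \label{Nu:zero} If $A \cdot F > 0$, then $N(u) = 0$.
\item \label{Nu:odd} Suppose $N(u) = 0$, and let $C$ be a component of $F$ of odd multiplicity.
Then $\delta$ is tangent to $C$, and $\nu^* C$ is twice a prime divisor.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{Nu:zero}) The function $N(u)^2$ is regular on $X \setminus F$, so it is a polynomial in $t$.
It vanishes on a horizontal component of $A$, so it is zero.

(\ref{Nu:odd}) Work at the generic point of $C$.
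Let $c$ be an equation of $C$ and $m$ its multiplicity in $F$.
Then $e = u c^m$ is regular on $\bY$, and it is a unit because its square is.
Since $m$ is odd, $a^{-2} N(c)/c = a^{-2} N(e)/e$, which is regular by Proposition \ref{prop:N}.
So $\delta(c) \in c \, \cO_X$.
Equivalently, $d(\varphi|_C) = 0$. Hence $\varphi|_C$ is a square in $k(C)$, and $\nu^* C$ is non-reduced.
\end{proof}

\begin{prop} \label{prop:sing}
$\Sing(\tY)$ is $4A_1$ if $X$ is classical, and $D_4^0$ if $X$ is supersingular.
\end{prop}

\begin{proof}
If $X$ is supersingular, \eqref{eq:additive} shows that $\varphi_{12}$ vanishes at each zero of $\delta$.
So there is no point of type $A_1$.

Suppose $X$ is classical, and let $F$ be either half-fiber of a quasi-elliptic fibration (Lemma \ref{lem:qe}).
The generic fiber of $u \colon \tY \to \bP^1$ is a regular, geometrically integral curve.
Its canonical sheaf has negative degree, since $K_{\tY} \cdot \nu^* F = -2 A \cdot F$.
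So it is a conic, and $u$ has a section by Tsen's theorem.
By Lemma \ref{lem:Nu}, the fiber $\nu^* F$ is twice a Weil divisor.
The section therefore meets it at a singular point of $\tY$.
There are two half-fibers, so $\tY$ has at least two singular points.
\end{proof}

\subsection{Quotients}

A derivation $\xi$ \emph{fixes} a closed point $w$ if $\xi(\cO_{\bY,w}) \subset \fm_w$.
Put $D_\lambda = D + \lambda N$ for $\lambda \in k$. By Proposition \ref{prop:N}, $D_\lambda^2 = \epsilon D_\lambda$.
The lines excluded below are the analogues of Schr\"oer's canonical lines \cite[Section 2]{Sch}.

\begin{prop} \label{prop:quotient}
The derivation $D_\lambda$ is fixed-point-free for all but at most $\# \Sing(\tY)$ values of $\lambda$.
Whenever it is, $\pi_\lambda \colon \bY \to X_\lambda := \bY^{D_\lambda}$ is an Enriques quotient,
and $X_\lambda$ is classical if and only if $X$ is.
\end{prop}

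\begin{proof}
Let $w \in \bY$ be a closed point.
If $w$ is smooth, then $\eta$ and hence $v$ do not vanish at $w$, so no $D_\lambda$ fixes $w$.
If $w$ is singular, then $N(\cO_X) \subset \fm_w$.
As $z$ generates $\cO_{\bY}$ over $\cO_X$, we get
\begin{equation} \label{eq:parallel}
D_\lambda(h) \equiv (1 + \lambda c_w) D(h) \pmod{\fm_w} \qquad (h \in \cO_{\bY,w}),
\end{equation}
where $c_w$ is the value of $N(z)/D(z)$ at $w$.
If $w$ lies over $A$, then $c_w = 0$.
The other singular points of $\bY$ are singular points of $\tY$, and each excludes at most one $\lambda$.

Suppose $D_\lambda$ is fixed-point-free. Then $\pi_\lambda$ is a $G$-torsor, and in particular flat.
So $X_\lambda$ is smooth at the image of any smooth point.
Let $w$ be singular. The fiber of $\pi_\lambda$ through $w$ is the subscheme of length $2$ with ideal
$\{ h \in \fm_w \mid D_\lambda(h) \in \fm_w \}$.
By \eqref{eq:parallel} it equals the fiber of $\pi$ through $w$.
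Since $X$ is smooth, this ideal has two generators.
By flatness, so does the maximal ideal of $X_\lambda$ at $\pi_\lambda(w)$. Thus $X_\lambda$ is smooth.

The line bundle $L = \pi_{\lambda *} \cO_{\bY} / \cO_{X_\lambda}$ has trivial square, and
$\omega_{\bY} \cong \pi_\lambda^* (\omega_{X_\lambda} \otimes L^{-1})$.
So $K_{X_\lambda}$ is numerically trivial.
Both $\pi$ and $\pi_\lambda$ are universal homeomorphisms, so the second Betti number of $X_\lambda$ is $10$.
Hence $X_\lambda$ is an Enriques surface.
The torsor $\pi_\lambda$ is nontrivial because $\bY$ is reduced.
It corresponds to a nonzero homomorphism from the Cartier dual of $G$ to $\Pic^\tau_{X_\lambda}$ \cite[Proposition 4.1]{Sch}.
Both group schemes have order $2$, so this is an isomorphism. The remaining assertions follow.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

Theorem \ref{thm:main}(\ref{main:T}) is contained in Proposition \ref{prop:N}.
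Put $\fh = kD \oplus kN$.
It is isomorphic to $\fb$ if $X$ is classical and to $\fa \times \fa$ if $X$ is supersingular.
All its elements are $p$-closed, and $N$ fixes every point over $A$.
By Propositions \ref{prop:sing} and \ref{prop:quotient}, parts (\ref{main:type}) and (\ref{main:h}) will follow once we know that
\begin{equation} \label{eq:claim}
\text{every fixed-point-free $p$-closed element of $\fg$ lies in $\fh$.}
\end{equation}
We prove this, together with part (\ref{main:g}), by computing the space $V$ in \eqref{eq:g}.
From \eqref{eq:push} and Theorem \ref{thm:ES} we have an exact sequence
\begin{equation} \label{eq:V}
0 \to k \to V \to H^0(\omega_X(2A)) \to H^1(\cO_X(2A)).
\end{equation}
Since $\omega_X(2A) \cong \cF \subset T_X$, it gives $\dim V \leq 2$.

\subsection{Case of non-exceptional $X$}

By duality $H^0(\omega_{2A}) = 0$.
So $H^0(\omega_X) \to H^0(\omega_X(2A))$ is bijective and $H^1(\omega_X) \to H^1(\omega_X(2A))$ is injective.
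If $X$ is classical, then $H^0(\omega_X(2A)) = 0$.
If $X$ is supersingular, the last map of \eqref{eq:V} sends a generator to the image of the nonzero class of \eqref{eq:push} in $H^1(\cO_X)$, so it is injective.
In both cases $V = k$. Hence $\fg = \fh$, as required.

\subsection{Case of exceptional $X$}

Take a half-fiber $F \leq 2A$ and let $u$ be as in Lemma \ref{lem:u}.
Then $V = k \oplus k u$, so $D$, $N$, $uN$ is a basis of $\fg$.
Put $\kappa = N(u)$. We have
\begin{equation} \label{eq:relations}
[D, uN] = (1 - \epsilon) N, \qquad [N, uN] = \kappa N, \qquad (uN)^2 = \kappa \, uN.
\end{equation}
The last two relations show that $\kappa$ and $\kappa u$ both lie in $V$. So $\kappa \in k$.
After rescaling $N$ we may assume $\kappa \in \{0,1\}$.

For type $T_{3,3,3}$, the half-fiber $F$ has the same support as $A$.
Its central, middle, and end components have multiplicities $3$, $2$, and $1$.
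Their intersection numbers with $A$ are $-1$, $1$, and $-1$.

\begin{lem} \label{lem:kappa}
We have $\kappa = 1$ if and only if $X$ is of type $T_{3,3,3}$.
\end{lem}

\begin{proof}
For the other two types $\Supp A$ is connected and strictly larger than $\Supp F$.
So $A \cdot F > 0$, and $\kappa = 0$ by Lemma \ref{lem:Nu}(\ref{Nu:zero}).

Suppose $X$ is of type $T_{3,3,3}$ and $\kappa = 0$. Let $C$ be an end component.
By Lemma \ref{lem:Nu}(\ref{Nu:odd}) we get a map $\cF|_C \to T_C$, which is nonzero because $\delta$ has isolated zeros.
These bundles have degrees $-2$ and $2$, so $\delta|_C$ has four zeros, counted with multiplicity.
The three end components are disjoint, so $\tY$ has at least three singular points, and $\Sing(\tY) = 4A_1$.
But then every zero of $\delta|_C$ is simple, and $\tY$ has at least twelve singular points. This is a contradiction.
\end{proof}

We can now read off $\fg$ from Proposition \ref{prop:N} and \eqref{eq:relations}:
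\begin{center}
\begin{tabular}{cl}
\toprule
$(\epsilon, \kappa)$ & $\fg$ \\
\midrule
$(1,1)$ & $\langle D, N \rangle \times \langle D + uN \rangle \cong \fb \times \ft$ \\
$(1,0)$ & $\langle D, N \rangle \times \langle uN \rangle \cong \fb \times \fa$ \\
$(0,1)$ & $\langle uN, N \rangle \times \langle D + N \rangle \cong \fb \times \fa$ \\
$(0,0)$ & $\fn$, with center spanned by $N = [D, uN]$ \\
\bottomrule
\end{tabular}
\end{center}

Let $\xi = D + \beta N + \gamma \, uN$ with $\beta, \gamma \in k$. Then
\[
\xi^2 + \epsilon \xi = \gamma (1 - \epsilon + \kappa \beta) N + \gamma (\epsilon + \kappa \gamma) \, uN,
\]
and $\xi$ is $p$-closed if and only if this vanishes.
That happens exactly when $\gamma = 0$, or when $\epsilon = \kappa = 1$ and $\xi = D + uN$.
In particular some elements are not $p$-closed. This finishes the proof of part (\ref{main:g}).

An element $sN$ with $s \in V$ fixes the zeros of $s$ as a section of $\pi^* \cO_X(2A)$.
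Such zeros exist because $A^2 \neq 0$.
So \eqref{eq:claim} reduces to the following lemma.

\begin{lem}
If $\epsilon = \kappa = 1$, then $D + uN$ has a fixed point.
\end{lem}

\begin{proof}
Let $F_0$ be the half-fiber at $t = 0$, and let $P \in X$ be a zero of $\delta$.
We first show that $P \notin F \cup F_0$.
Since $uN$ commutes with $D$, it restricts to a nonzero vector field $v_1$ on $X$ with $v_1^2 = v_1$.
Locally $v_1 = \sigma \delta$, where $\sigma$ is an equation of $2A - F + F_0$.
If $\sigma(P) = 0$, then $v_1(\fm_P^n) \subset \fm_P^{n+1}$ for all $n$, which contradicts $v_1^2 = v_1 \neq 0$.

The components of $F + F_0$ on which $\sigma$ does not vanish identically are the three middle components $C$.
For these, $\cF|_C$ has degree $2$ and the normal bundle has degree $-2$.
So $\cF|_C$ maps isomorphically onto $T_C$, and $\delta$ has no zero on $C$.

Thus $P \notin F \cup F_0$, and $\cO_{\bY} = \cO_X[u]$ near $P$.
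The derivation $D + uN$ kills $u$ and maps $\cO_{X,P}$ into $\fm_P$. So it fixes the point over $P$.
\end{proof}

\section{Equations of the quotients} \label{sec:equations}

We study equations $\Phi(x,y) = R$ with $R \in k[t,t^{-1}]$. Note that $\Phi$ is additive.
Over $k(t)$ the equation defines a curve of arithmetic genus one in $\bP(1,1,2)$.
Its affine part is smooth. It has one point $P_\infty$ at infinity, which is regular, non-smooth, and of degree $2$.
Define a rational $2$-form $\Omega$ by
\[ dt \wedge dx = a_1 \Omega, \qquad dt \wedge dy = a_2 \Omega. \]
It is the residue of $dt \wedge dx \wedge dy / (\Phi + R)$, and $\Omega / dt$ generates the dualizing sheaf of this curve.

The substitution $t = 1/s$, $y = y_1/s$, followed by multiplication by $s^2$, preserves the shape of $\Phi$.
It replaces $R$ with $s^2 R(1/s)$ and $\Omega$ with $\Omega/t$. We call it the \emph{inversion}.

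\begin{lem} \label{lem:image}
\begin{enumerate}
\item \label{image:low} Every polynomial of degree $\leq 2$ lies in $\Phi(k[t] \times k[t])$.
Modulo this group, every polynomial of degree $7$ has the form $b_1 t^7 + b_2 t^3$ with $b_1 \neq 0$.
\item \label{image:unique} No nonzero $k$-linear combination of $t^{-1}$, $t^3$, $t^7$ lies in $\Phi(k(t) \times k(t))$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{image:low})
The coefficients of $1, t, t^2$ in $\Phi(x_0, y_0 + y_1 t)$ are $y_0^2$, $x_0^4$, $y_1^2$, each up to terms of lower degree in $x_0, y_0, y_1$.
They define a finite, hence surjective, morphism $\bA^3 \to \bA^3$.
Terms in $t^6$, $t^5$, $t^4$ are removed in turn by $\Phi(0, c t^3)$, $\Phi(c t, 0)$, $\Phi(0, c t^2)$ for suitable constants $c$.

(\ref{image:unique})
Let $x, y \in k(t)$. The degree of $y^2 + a_1 y$ is even or at most $2$.
The degree of $t x^4 + a_0 t x^2 + a_2 x$ is $1$ modulo $4$ or at most $2$.
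So the degree of $\Phi(x,y)$ is neither $3$ nor $7$.
The inversion then excludes the multiples of $t^{-1}$.
\end{proof}

\begin{lem} \label{lem:forms}
On a smooth projective model of $\Phi = R$, every nonzero regular $n$-canonical form is $\psi \, \Omega^{\otimes n}$ with $\psi \in k[t,t^{-1}]$.
Moreover, for integers $m \geq 1$,
\begin{align*}
\ord_0 R \geq 0 &\implies \ord_0 \psi \geq 0, \\
\ord_0 R = 3 - 4m &\implies \ord_0 \psi \geq -n(m - 1/2), \\
\deg R \leq 2 &\implies \deg \psi \leq -n, \\
\deg R = 4m - 1 &\implies \deg \psi \leq n(m - 3/2).
\end{align*}
\end{lem}

\begin{proof}
Restriction to the generic fiber shows $\psi \in k(t)$.
The form is regular on the smooth locus of every birational model.

Suppose $R$ is regular at $t_0 \in k$. We claim that the affine surface $\Phi = R$ has a smooth point with $t = t_0$.
This is clear unless $a_1(t_0) = a_2(t_0) = 0$.
In that case the reduced fiber is $y = q(x)$ with $\deg q \leq 2$,
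and $\partial (\Phi + R)/\partial t$ restricts to a polynomial of degree $4$ in $x$. This proves the claim.
At such a point $\Omega$ generates the canonical sheaf, so $\psi$ is regular at $t_0$.

Suppose $R = t^{3-4m} c(t)$ with $c(0) \neq 0$. Put
\[ W = t^m x, \qquad T = t/W^2, \qquad Z = t^{2m-1} y / W. \]
Multiplied by $t^{4m-1}/W^4$, the equation becomes
\[
T Z^2 + 1 + c T^2 + a_1 W^{4m-3} T^{2m} Z + a_0 W^{4m-2} T^{2m} + a_2 W^{6m-5} T^{3m-1} = 0,
\]
where $t = W^2 T$.
The curve $W = 0$ is $T Z^2 + 1 + c(0) T^2 = 0$. It is generically smooth, and $T$ is a unit on it.
We have $dt \wedge dx \wedge dy = W^3 t^{1-3m} \, dT \wedge dW \wedge dZ$.
So $\Omega$ is $t^m/W$ times the residue form of the new equation.
Along this curve $\Omega$ therefore has order $2m - 1$, while $t$ has order $2$.
This gives the second implication. The last two follow from the first two by the inversion.
\end{proof}

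\begin{proof}[Proof of Theorem \ref{thm:equations}]
By Lemmas \ref{lem:u} and \ref{lem:qe} and Theorem \ref{thm:KS}, the surface $X$ is defined by an equation $\Phi = R$ of the form \eqref{eq:C} or \eqref{eq:S}.
By Lemma \ref{lem:u}, $k(\bY) = k(X)(u)$ with $u^2 = t$.

We first compute $N$.
In case \eqref{eq:C}, Lemma \ref{lem:forms} with $n = 2$ shows that $\Omega^{\otimes 2}/t$ generates $\omega_X^{\otimes 2}$.
So we may take $\omega = \Omega/u$, and we have $D(u) = u$ and $\eta = dt/t$.
In case \eqref{eq:S}, the same lemma with $n = 1$ allows us to take $\omega = \Omega$.
After rescaling $z$ we have $D(u) = 1$ and $\eta = dt$.
Put $\rho = 1/u$ in case \eqref{eq:C} and $\rho = u$ in case \eqref{eq:S}.
By \eqref{eq:v} and Lemma \ref{lem:Nu}(\ref{Nu:zero}),
\begin{equation} \label{eq:Nexplicit}
N(u) = 0, \qquad N(x) = D(\rho) a_1, \qquad N(y) = D(\rho) a_2.
\end{equation}

Hence $D_\lambda$ kills $t$, $x' = x + \lambda \rho a_1$, and $y' = y + \lambda \rho a_2$.
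These generate $k(\bY)^{D_\lambda}$, since adjoining $u$ to them gives $k(\bY)$.
By additivity,
\[
\Phi(x', y') = R + \lambda^2 \rho^2 (a_2^2 + a_0 t a_1^2) + \lambda^4 \rho^4 t a_1^4.
\]
Let $R_\lambda$ be $R$ with $b_i(\lambda)$ in place of $b_i$.
In case \eqref{eq:C} the right-hand side differs from $R_\lambda$ by a polynomial of degree $\leq 2$.
In case \eqref{eq:S}, up to such a polynomial, it equals
\[
R + \lambda^4 a_{11}^4 t^7 + \lambda^2 a_{22}^2 t^5 + \lambda^2 a_0 a_{11}^2 t^4 + (\lambda^2 a_{21}^2 + \lambda^4 a_{10}^4) t^3.
\]
Again up to such a polynomial,
\[
\Phi(c_1 t, c_2 t^2) = c_1^4 t^5 + c_2^2 t^4 + (a_0 c_1^2 + a_{22} c_1 + a_{11} c_2) t^3.
\]
Adding this with $c_1 = (\lambda a_{22})^{1/2}$ and $c_2 = \lambda a_0^{1/2} a_{11}$ gives $R_\lambda$.
So in both cases, by Lemma \ref{lem:image}(\ref{image:low}), we can add polynomials in $t$ to $x'$ and $y'$ to obtain
\[ k(\bY)^{D_\lambda} = k(t, x'', y''), \qquad \Phi(x'', y'') = R_\lambda. \]

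It remains to determine $U$.
If the condition on $\lambda$ in the theorem fails, then $R_\lambda$ is a constant multiple of $t^3$ or of $t^{-1}$.
By Lemma \ref{lem:forms} there is then no nonzero bicanonical form, so $\lambda \notin U$.

Suppose the condition holds.
By Theorem \ref{thm:KS}, $k(\bY)^{D_\lambda}$ is the function field of an Enriques surface $X'$.
Its canonical covering $\bY'$ is non-normal and has function field $k(X')(u) = k(\bY)$, by Lemma \ref{lem:u}.
Formula \eqref{eq:Nexplicit} for $X'$ shows that its derivations are $D' = D_\lambda$ and $N' = N$.
By Proposition \ref{prop:quotient}, a general $D_\mu$ gives an Enriques quotient of both $\bY$ and $\bY'$.
These two quotients have the same function field, so they coincide, by uniqueness of minimal models.
Thus $\bY$ and $\bY'$ are isomorphic over $X_\mu$.
The isomorphism is the identity on the function field, since $k(\bY)/k(X_\mu)$ is purely inseparable.
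Hence $D_\lambda = D'$ is fixed-point-free on $\bY$, and $\lambda \in U$.
\end{proof}

\section{Isomorphisms between the quotients} \label{sec:isom}

We prove Theorem \ref{thm:determined}. Put $H = \Aut^0(\bY)_{\mathrm{red}}$.
Since $H^1(\cO_{\bY}) = 0$, the Picard scheme of $\bY$ is discrete.
So $H$ preserves every line bundle, and it is a linear algebraic group.
We use the standard fact that a surface with a nontrivial action of a connected linear group is birationally ruled.

\begin{lem} \label{lem:cone}
If infinitely many Enriques quotients of $\bY$ are isomorphic to $X$, then $H \neq 1$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{BMS}, $\Aut(X)$ has a rational polyhedral fundamental domain on the effective nef cone.
Consequently (see \cite[Section 3]{BMS}) it has finitely many orbits on ample line bundles of a given self-intersection.

The given isomorphisms lift to automorphisms $g_1, g_2, \dots$ of $\bY$, which carry $kD$ to distinct lines.
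Let $L$ be an ample line bundle on $\bY$.
The Frobenius of $\bY$ factors through $\pi$, so $g_i^* L^{\otimes 2} = \pi^* M_i$ for ample line bundles $M_i$ on $X$.
They all have the same self-intersection.
After composing the $g_i$ with lifts of automorphisms of $X$ and passing to a subsequence, we may assume that the $M_i$ are isomorphic.
Then the distinct automorphisms $g_i g_1^{-1}$ preserve $L^{\otimes 2}$.
The stabilizer of an ample line bundle is of finite type, so it has positive dimension.
\end{proof}

\begin{lem} \label{lem:normal}
If $\bY$ is normal, then $H = 1$.
\end{lem}

\begin{proof}
The group $H$ acts on the minimal resolution $Y$. We are done if $Y$ is a K3 surface.
Otherwise $Y$ is rational, and $K_Y = -C$ for the exceptional curve $C$, with $C^2 = -1$.
A smooth rational curve $\Gamma \subset Y$ has $\Gamma^2 = -2 + C \cdot \Gamma$.
It meets $C$, because $T_\Gamma$ cannot embed in the trivial bundle $T_{\bY}|_\Gamma$. So $\Gamma^2 \geq -1$.
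Hence $Y$ is the blow-up of $\bP^2$ at ten distinct points, no three on a line.
The action of $H$ descends to $\bP^2$ and fixes these points, so it is trivial.
\end{proof}

\begin{lem} \label{lem:iso}
Let $\Phi = R$ and $\Phi = R'$ be both of the form \eqref{eq:C} or both of the form \eqref{eq:S}.
Suppose there is an isomorphism from the first surface to the second that covers $t \mapsto ct$, where $c \in k^*$.
Then there is $\alpha \in k^*$ with
\begin{gather*}
a_0 = \alpha^2 a_0, \qquad a_1(ct) = c^{1/2} \alpha^2 a_1(t), \qquad a_2(ct) = c \alpha^3 a_2(t), \\
R'(ct) = c \alpha^4 R(t).
\end{gather*}
\end{lem}

\begin{proof}
The isomorphism preserves the non-smooth point $P_\infty$ of the generic fiber.
By Riemann--Roch, $H^0(\cO(P_\infty))$ and $H^0(\cO(2P_\infty))$ have bases $1, x$ and $1, x, x^2, y$.
So the coordinates of the second surface pull back to
\[ x' = \alpha x + x_0, \qquad y' = \beta y + \gamma_2 x^2 + \gamma_1 x + y_0, \]
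with coefficients in $k(t)$ and $\alpha \beta \neq 0$.
Let $\Phi_c$ be $\Phi$ with $ct$ in place of $t$. As polynomials in $x$ and $y$,
\[ \Phi_c(x', y') + R'(ct) = \beta^2 \bigl( \Phi(x,y) + R(t) \bigr). \]
The coefficient of $x^4$ gives $\gamma_2^2 = t (\beta^2 + c \alpha^4)$.
As $t$ is not a square, $\gamma_2 = 0$ and $\beta = c^{1/2} \alpha^2$.
In the same way the coefficient of $x^2$ gives $\gamma_1 = 0$ and $a_0 = \alpha^2 a_0$.
The coefficients of $y$ and $x$ give the relations for $a_1$ and $a_2$.
If $a_1 \neq 0$, then $\alpha^2$ is a quotient of polynomials of degree $\leq 1$.
If $a_2 \neq 0$, then $\alpha^3$ is a quotient of polynomials of degree $\leq 2$.
In either case $\alpha$ is constant.
Finally, the constant terms give $\beta^{-2} R'(ct) + R(t) = \Phi(x_0/\alpha, y_0/\beta)$,
and this vanishes by Lemma \ref{lem:image}(\ref{image:unique}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:determined}]
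Corollary \ref{cor:all} gives (a) $\Rightarrow$ (b), and Lemma \ref{lem:cone} gives (b) $\Rightarrow$ (c).

(d) $\Rightarrow$ (a).
We apply Theorem \ref{thm:equations}; the covering is non-normal by Lemma \ref{lem:u}.
For \eqref{eq:I} and \eqref{eq:II}, both $b_i(\lambda)$ are constant and $U = \bA^1$.
For \eqref{eq:III}, we have $U = \bA^1 \setminus \{1\}$ and $R_\lambda = (1 + \lambda^4) t^7$.
The substitution $(t,x,y) \mapsto (\tau^4 t, \tau x, \tau^4 y)$ multiplies the coefficient of $t^7$ by $\tau^{20}$,
so all these surfaces are isomorphic.

(c) $\Rightarrow$ (d).
By Lemma \ref{lem:normal}, $\bY$ is not normal. Choose an equation \eqref{eq:C} or \eqref{eq:S}.
The group $H$ acts on $U$. The reduced stabilizer of a point acts on the corresponding Enriques surface, faithfully on $k$-points, so it is finite.
Hence $\dim H = 1$ and $H$ is transitive on $U$.
Thus $H$ is $\Ga$ or $\Gm$, according as $U$ is isomorphic to $\bA^1$ or to $\bA^1 \setminus \{0\}$.
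This will give the last assertion of the theorem.

Since $H$ preserves the pencil of Lemma \ref{lem:u}, it acts on the $t$-line.
Each element of $H$ induces an isomorphism from $X$ to some $X_\lambda$, compatibly with this action.
The multiple fibers of all $X_\lambda$ lie over the same points.
So $H$ fixes $\infty$, and also $0$ in case \eqref{eq:C}. There are three possibilities.

\emph{The action on the $t$-line is trivial.}
Apply Lemma \ref{lem:iso} with $c = 1$.
For every $\lambda \in U$ we get $R_\lambda = \alpha^4 R$ with $\alpha^6 = 1$.
So both $b_i(\lambda)$ are constant.
In case \eqref{eq:C} this means $a_1 = 0$ and $a_2 = a_{21} t$.
In case \eqref{eq:S} it means $a_1 = 0$ and $a_2 = a_{20}$.
A substitution $(x,y) \mapsto (\tau x, \tau^2 y)$ gives \eqref{eq:I} or \eqref{eq:II}.

\emph{The action is by nontrivial translations.}
We are in case \eqref{eq:S}.
The polynomial $\Delta$ of Theorem \ref{thm:KS} is the same for all $X_\lambda$.
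So its finite zero set in $\bA^1$ is invariant under all translations, and $\Delta$ is constant.
Since $d\Delta/dt = a_1^6$, we get $a_1 = 0$, and then $a_2$ is constant. This gives \eqref{eq:II}.

\emph{The action is through a one-dimensional torus.}
Let $t_0 \in \bA^1$ be its fixed point. We may assume $t_0 = 0$.
Indeed, in case \eqref{eq:S} substitute $t \mapsto t + t_0$ and $y \mapsto y + t_0^{1/2} x^2 + \gamma x$,
with $\gamma \in k$ chosen so that the new coefficient of $x^2$ vanishes at $t = 0$.
This preserves the shape of $\Phi$, and Lemma \ref{lem:image}(\ref{image:low}) restores the form \eqref{eq:S}.

Now for each $c \in k^*$ there is $\lambda \in U$ such that Lemma \ref{lem:iso} applies with $R' = R_\lambda$.
So $a_1$ and $a_2$ are monomials or zero.
If $a_1$ is nonzero of degree $i$, then $\alpha^4 = c^{2i-1}$, and hence $a_0 = 0$.
If $a_2$ is nonzero of degree $j$, then $\alpha^3 = c^{j-1}$.
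Since $3(2i-1) \neq 4(j-1)$, exactly one of the five coefficients of $a_1$ and $a_2$ is nonzero.
Moreover $\alpha^{12} = c^e$ for a fixed integer $e$ with $|e| \leq 4$.

Let $b(\lambda)$ be the coefficient of $t^n$ in $R_\lambda$, where $n \in \{-1, 3, 7\}$. Then
\[ b(\lambda)^3 = c^{3 - 3n + e} \, b(0)^3, \]
and the exponent is nonzero. So if $b(0) \neq 0$, then $b(\lambda)$ is not constant.
In case \eqref{eq:C} this forces both $(a_{10}, a_{20})$ and $(a_{11}, a_{22})$ to be nonzero, which is impossible.
In case \eqref{eq:S} it forces $a_{11} \neq 0$.
Then $a_1 = a_{11} t$ and $a_0 = a_2 = 0$, so $b_2(\lambda)$ is constant, and therefore zero.
The equation is $y^2 + a_{11} t y + t x^4 = b_1 t^7$. The two rescalings used above turn it into \eqref{eq:III}.
\end{proof}

\begin{rem} \label{rem:KKM}
The surfaces in Theorem \ref{thm:determined}(d) appear in the classification of Enriques surfaces with finite automorphism group by Katsura--Kondo--Martin \cite{KKM}.
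By \cite[Section 7]{KS}, \eqref{eq:I} has two half-fibers of type $\mathrm{I}_0^*$,
and \eqref{eq:II} has a half-fiber of type $\mathrm{I}_4^*$ if $a_0 \neq 0$ and of type $\mathrm{II}^*$ if $a_0 = 0$.
Together with the curve of cusps, these give the graphs called $\tilde{D}_4 + \tilde{D}_4$, $\tilde{D}_8$, and $\tilde{E}_8$ in \cite{KKM}.

To identify \eqref{eq:III}, note that all Enriques quotients of one covering have the same graph of $(-2)$-curves.
Indeed, corresponding curves have proportional pullbacks to $\tY$, and the factor is $1$ for negative curves, as these all have square $-2$.
By \cite[Theorem 1.3]{KS} there is only one supersingular surface of type $\tilde{E}_6 + \tilde{A}_2$, and its covering is non-normal \cite{KKM}.
By Theorem \ref{thm:main}(\ref{main:type}) it satisfies (a), so it is \eqref{eq:III}.
\end{rem}

\section{Examples} \label{sec:examples}

The exceptional entries of the table in Theorem \ref{thm:main} occur by Theorem \ref{thm:ES}.
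The first two examples complete the proof of the last sentence of Theorem \ref{thm:main}.

\begin{example}[non-exceptional surfaces]
Take $(a_0, a_1, a_2) = (0, t, 1)$ in \eqref{eq:C} or \eqref{eq:S}.
Then $\Delta = t^7 + 1$ has eight simple zeros on $\bP^1$, and all fibers are of type II or III \cite[Section 7]{KS}.
The only horizontal component of $A$ is the curve of cusps.
After deleting one vertex from any of the three trees of Theorem \ref{thm:ES}, there remain two curves with intersection number $1$.
No fiber contains such a pair. So $\bY$ is non-normal and $X$ is not exceptional.
\end{example}

\begin{example}[the values of $r$]
In case \eqref{eq:C}, $r - 1$ is the number of distinct roots of $b_1(\lambda) b_2(\lambda)$.
For general $b_1, b_2$ we obtain the following values.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$(a_1, a_2)$ & $(0,t)$ & $(0,1)$ & $(0, 1 + t^2)$ & $(1, 1 + t^2)$ & $(1 + t, 1 + t^2)$ \\
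\midrule
$r$ & $1$ & $2$ & $3$ & $4$ & $5$ \\
\bottomrule
\end{tabular}
\end{center}
In case \eqref{eq:S}, $r = 1$ if $a_{11} = 0$, and $r = 2$ otherwise.
\end{example}

\begin{example}[families with a single covering]
Consider the classical surfaces
\[ y^2 + t x^4 + x = b t^{-1} + t^3 \qquad (b \in k^*), \]
which have a half-fiber of type $\mathrm{II}^*$.
Here $b_1(\lambda) = b + \lambda^2$ and $b_2(\lambda) = 1$.
So they all have the same canonical covering, and they exhaust its Enriques quotients.
The same holds for the supersingular surfaces
\[ y^2 + y + t x^4 = t^7 + b t^3 \qquad (b \in k), \]
where $b_2(\lambda) = b + \lambda^4$.
By Lemma \ref{lem:iso} and the proof of Theorem \ref{thm:determined}, each family contains infinitely many isomorphism classes.
\end{example}

\end{document}
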